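\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Prf}{\mathcal P}
\newcommand{\Lev}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Epi}{\operatorname{Epi}}
\newcommand{\Red}{\operatorname{Red}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\begin{document}

\begin{abstract}
A moment of a random object in a category is the expected number of its epimorphisms onto a fixed object. Sawin and Wood proved existence, uniqueness and robustness theorems for measures with prescribed moments, assuming that the quotients of each object form a modular lattice and that the moments grow slowly enough. We prove such theorems for categories satisfying only finiteness conditions: the quotients need not be modular, or even form a lattice. This recovers their main theorem, and it also covers finite semigroups, quandles, and every other variety with finitely many operations, as well as rooted graphs and symplectic spaces. Examples show that the original statement becomes false if modularity is simply deleted. We also give necessary and sufficient conditions for existence and for uniqueness with no growth hypothesis. As an application, convergence of subgraph counts implies Benjamini--Schramm convergence whenever the limiting degree moments satisfy Carleman's condition.
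\end{abstract}

\title{The moment problem for random objects without the modular law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Three questions make up the classical moment problem: whether a given sequence is the moment sequence of a measure, whether that measure is unique, and whether convergence of moments forces convergence of measures \cite{Sch}. The same questions arise for random groups and modules, where the moment indexed by a finite object $G$ is the expected number of surjections onto $G$.

Sawin and Wood \cite{SW} answered all three, under a growth condition, in what they call diamond categories. The defining property of these categories is that the quotients of each object form a modular lattice. This holds for groups, rings and modules. It fails for semigroups, for quandles, and for rooted graphs that are allowed to have cycles. The nondegenerate subspaces of a symplectic space do not form a lattice at all.

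In this paper we remove the modular law, and then the lattice hypothesis, from their theorem. We also show what remains true when the growth condition is removed. Since the general statement takes some notation, we first state the result for finite algebras.

Fix a variety of algebras with finitely many operations, such as semigroups. The quotients of a nonempty finite algebra $G$ in the variety form a finite lattice with largest element $G$, in which $F\vee H$ is the image of $G$ in $F\times H$. Let $\Prf$ be the set of isomorphism classes of inverse limits of such algebras that have finitely many continuous surjections onto each finite algebra. A \emph{base} is a nonempty finite set $B$ of isomorphism classes that is closed under quotients. For $X\in\Prf$, let $X^B$ be the join of the quotients of $X$ that lie in $B$; this is a finite algebra. We give $\Prf$ the topology generated by the sets $U_{B,F}=\{X\mid X^B\simeq F\}$. The \emph{$G$-moment} of a Borel measure $\nu$ on $\Prf$ is $\int|\Epi(X,G)|\,d\nu$.

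For a surjection $\pi\colon G\to F$, let $A_B(\pi)$ be the set of minimal elements among the quotients of $G$ that lie in $B$ and are not $\le F$. Let $\Lambda$ be the poset of quotients of the form $F\vee\bigvee S$ with $S\subset A_B(\pi)$, and let $\mu_\Lambda$ be its M\"obius function. If $G\in\Lambda$, put
\[
\mu_B(\pi)=\mu_\Lambda(F,G),\qquad w_B(\pi)=\sum_{J\in\Lambda}|\mu_\Lambda(J,G)|.
\]
Otherwise put $\mu_B(\pi)=w_B(\pi)=0$. Given real numbers $M_G$, define
\[
v_{B,F}=\sum_G\ \sum_{\pi\in\Epi(G,F)}\frac{\mu_B(\pi)}{|\Aut(F)|\,|\Aut(G)|}\,M_G .
\]

\begin{theorem}\label{T:algebras}
Suppose that, for every base $B$ and every finite algebra $F$,
\begin{equation}\label{E:weight}
\sum_G\ \sum_{\pi\in\Epi(G,F)}\frac{w_B(\pi)}{|\Aut(G)|}\,|M_G|<\infty .
\end{equation}
\begin{enumerate}
\item[(Existence):] The $M_G$ are the moments of a measure on $\Prf$ if and only if $v_{B,F}\ge0$ for every base $B$ and every $F$ with $F^B=F$.
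\item[(Uniqueness):] There is at most one such measure $\nu$, and it satisfies $\nu(U_{B,F})=v_{B,F}$ whenever $F^B=F$.
\item[(Robustness):] If the moments of measures $\nu^t$ on $\Prf$ converge to the $M_G$, then $\nu$ exists and $\nu^t\to\nu$ weakly.
\end{enumerate}
\end{theorem}

\subsection{Main result}

Let $C$ be a small category and $I$ its set of isomorphism classes. A \emph{quotient} of $G$ is an epimorphism out of $G$, taken up to isomorphism. Quotients are ordered by writing $K\le J$ when $G\to K$ factors through $G\to J$, and $\mu$ denotes the M\"obius function of this poset.

\begin{definition}\label{D:finitary}
We call $C$ \emph{finitary} if $I$ is countable and the following hold.
\begin{enumerate}
\item Each object has finitely many quotients and finitely many automorphisms.
\item There is an object $\one$ such that each object has exactly one quotient isomorphic to $\one$.
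\item For any $F,H\in I$ there is a finite set $\Sigma\subset I$ such that any two quotients of a common object that are isomorphic to $F$ and $H$ have an upper bound lying in $\Sigma$.
\end{enumerate}
\end{definition}

Condition (2) is a normalization: it can be arranged by adjoining a terminal object, whose moment records the total mass. When quotients form lattices, (3) says that there are finitely many possibilities for $F\vee H$. This is automatic for finite algebras, since $F\vee H\subset F\times H$.

Let $N_G(X)=|\Epi(X,G)|/|\Aut(G)|$ be the number of quotients of $X$ isomorphic to $G$. The map $X\mapsto(N_G(X))_G$ embeds $I$ in the product space $\N^I$, and we let $\Prf$ be the closure of its image. By Lemma~\ref{L:tower}, this is the set of isomorphism classes of small pro-objects, as in \cite{SW}. Given a tuple $M=(M_G)_{G\in I}$ of real numbers, we put $m_G=M_G/|\Aut(G)|$. Thus a Borel measure $\nu$ on $\Prf$ has moments $M$ exactly when $\int N_G\,d\nu=m_G$ for all $G$.

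Bases are defined as above. A \emph{$B$-cell} is a nonempty subset of $\Prf$ obtained by prescribing the values of $N_E$ for all $E$ in the base $B$. Cells are open and closed, and they form a basis for the topology. For a cell $U$, our formula for its measure is
\begin{equation}\label{E:vU}
v_U=\sum_{G\in I}m_G\sum_{K\le G,\ K\in U}\mu(K,G).
\end{equation}

\begin{definition}\label{D:tame}
We call $M$ \emph{tame} if the following holds whenever $B$ and $B\cup\{E\}$ are distinct bases, $U$ is a $B$-cell, and $H\in I$. There is an open set $\Omega\subset\mathbb C$ containing $[0,1)$ such that
\[
\sum_{G\in I}|m_G|\ \sup_{z\in\Omega}\Bigl|\sum_{K\le G,\ K\in U}\mu(K,G)\,N_H(K)\,z^{N_E(K)}\Bigr|<\infty .
\]
\end{definition}

\begin{theorem}\label{T:main}
Let $C$ be a finitary category and let $M$ be tame.
\begin{enumerate}
\item[(Existence):] A measure on $\Prf$ with moments $M$ exists if and only if $v_U\ge0$ for every cell $U$.
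\item[(Uniqueness):] There is at most one such measure $\nu$, and it satisfies $\nu(U)=v_U$ for every cell $U$.
\item[(Robustness):] If the moments of measures $\nu^t$ on $\Prf$ converge to $M$, then $\nu$ exists and $\nu^t\to\nu$ weakly.
\end{enumerate}
The last two statements require only that the series \eqref{E:vU} converge absolutely.
\end{theorem}

The next theorem gives explicit criteria for tameness. When quotients form lattices, we define $X^B$, $U_{B,F}$, $\mu_B$, $w_B$ and $v_{B,F}$ as for algebras. A lattice is \emph{semimodular} if $a\vee b$ covers $b$ whenever $a$ covers $a\wedge b$. All maximal chains in an interval $[F,G]$ then have the same length \cite{Bir}, which we write as $\dim\pi$ for $\pi\colon G\to F$.

We also recall two definitions from \cite{SW}. A \emph{level} is the closure, under quotients and joins, of a finite set of objects together with the minimal objects. A tuple is \emph{well-behaved} at a level $\Lev$ if, for every $F\in\Lev$,
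\begin{equation}\label{E:wb}
\sum_{G\in\Lev}\ \sum_{\pi\in\Epi(G,F)}|\mu(\pi)|\,Z(\pi)^3\,|m_G|<\infty,
\end{equation}
where $\mu(\pi)=\mu(F,G)$ and $Z(\pi)$ is the number of distributive elements of $[F,G]$.

\begin{theorem}\label{T:criteria}
Let $C$ be a finitary category in which the quotients of each object form a lattice. In each of the following cases $M$ is tame, and the three conclusions of Theorem~\ref{T:algebras} hold in $C$.
\begin{enumerate}
\item Condition \eqref{E:weight} holds for all $B$ and $F$.
\item The lattices are semimodular, and for all $B$ and $F$ there is a $c>1$ such that
\[
\sum_G\ \sum_{\pi\in\Epi(G,F)}|\mu_B(\pi)|\,c^{\dim\pi}\,|m_G|<\infty .
\]
\item The lattices are modular, and $M$ is well-behaved at every level.
\end{enumerate}
\end{theorem}

\subsection{The main result for finite objects and for arbitrary growth}

The main theorem of Sawin and Wood \cite[Theorem 1.6]{SW} concerns measures on the finite objects of one level. We can say exactly when a statement of that form holds. Put
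\[
\hat\mu(F,G)=\sum_{K\le G,\ K\simeq F}\mu(K,G),\qquad v_F=\sum_{G\in I}\hat\mu(F,G)\,m_G .
\]

\begin{theorem}\label{T:discrete}
Let $C$ be a finitary category for which $\Prf$ is discrete. Then $\Prf=I$, and the following hold for every tame $M$.
\begin{enumerate}
\item[(Existence):] A measure on $I$ with moments $M$ exists if and only if $v_F\ge0$ for all $F$.
\item[(Uniqueness):] Any such measure $\nu$ satisfies $\nu(\{F\})=v_F$.
\item[(Robustness):] If the moments of measures $\nu^t$ on $I$ converge to $M$, then $\nu^t(\{F\})\to v_F$.
\end{enumerate}
Conversely, if $C$ is finitary, its quotients form lattices, and $\Prf$ is not discrete, then there is a tame $M$ for which no choice of numbers $v_F$ makes all three statements true.
\end{theorem}

We will see in Corollary~\ref{C:SW} that \cite[Theorem 1.6]{SW} is a special case. The pro-object theorems of \cite{SW} are deduced there from that theorem.

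Without a growth condition the series \eqref{E:vU} may diverge, but it has a substitute. Let $\cA$ be the space of finite real linear combinations of the functions $N_G$, and let $L$ be the linear functional on $\cA$ with $L(N_G)=m_G$. For a cell $U$, put
\[
u_U=\inf\{L(p)\mid p\in\cA,\ p\ge 1_U\text{ on }I\}\in[-\infty,\infty).
\]

\begin{theorem}\label{T:any}
Let $C$ be a finitary category and let $M$ be any tuple of real numbers.
\begin{enumerate}
\item[(Existence):] A measure on $\Prf$ with moments $M$ exists if and only if $u_U\ge0$ for all cells $U$. Equivalently, $L(p)\ge0$ for every $p\in\cA$ that is nonnegative on $I$.
\item[(Uniqueness):] In that case $u_U$ is the maximum of $\nu(U)$ over all such measures $\nu$. The measure is unique if and only if, for every base $B$, the sum of $u_U$ over the $B$-cells equals $m_\one$.
\item[(Robustness):] If the moments of measures $\nu^t$ on $\Prf$ converge to $M$, then a measure with moments $M$ exists. If it is unique, then $\nu^t$ converges weakly to it.
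\end{enumerate}
\end{theorem}

\begin{remark}
One might hope just to delete the word ``modular'' from \cite[Theorem 1.6]{SW}. The resulting statement is false, for two independent reasons. For semilattices, existence can fail even when every sum in \eqref{E:wb} has finitely many nonzero terms, so no factor in place of $Z(\pi)^3$ would help (Proposition~\ref{P:semilattice}). This is why $w_B$ appears. For rooted graphs, a single level is the whole category and $\Prf$ is not discrete (Section~\ref{SS:graphs}). This is why bases replace levels.

We also show that one cannot take $c=1$ in Theorem~\ref{T:criteria}(2), or omit condition (3) of Definition~\ref{D:finitary}. For symplectic spaces, tameness reaches the exact exponential growth rate at which uniqueness fails. We do not claim that tameness is necessary in general. The conditions of Theorem~\ref{T:any} are necessary and sufficient, but they are less explicit.
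\end{remark}

\subsection{Motivation and prior work}

Moment theorems for random algebraic objects were first proved one category at a time, for instance by Heath-Brown \cite{HB} for Selmer groups, by Ellenberg, Venkatesh and Westerland \cite{EVW} for class groups, by Wood \cite{Woo} for sandpile groups, and by Sawin \cite{Saw} for non-abelian groups and modules. Sawin and Wood \cite{SW} unified these results and added the construction of a measure from its moments; see \cite{Ell} for a recent survey. Later work includes the formulas of Van Peski \cite{VP} for abelian groups, and the families of distributions with equal moments found by Fulman, Kaplan, Singhal and Warnaar \cite{FKSW}. To our knowledge, the general theorem has not previously been extended beyond diamond categories.

In universal algebra, \cite[Section 6.3]{SW} treats Mal'cev varieties. In graph theory, \cite[Section 6.4]{SW} treats rooted trees, and notes that reaching general graphs in that framework would mean giving up the simple notion of moments. Tree counts were used earlier to identify local limits by Burton and Pemantle \cite{BP}; see also Bollob\'as and Riordan \cite{BR}. Kurauskas \cite{Kur} determined when local convergence implies convergence of subgraph counts. Corollary~\ref{C:graphs} goes in the opposite direction, and follows him in using an inequality of Sidorenko.

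The existence part of Theorem~\ref{T:any} is an analog of the Riesz--Haviland theorem. Such theorems are known for point processes \cite{Len} and for algebras with infinitely many generators \cite{GKM,IKKM}; our space $\cA$ need not be an algebra. The description of $u_U$ as a maximal mass is the usual duality behind Chebyshev-type inequalities \cite{KS}.

\subsection{Strategy of proof}

As in \cite{SW}, M\"obius inversion suggests the measure, and uniqueness is an exchange of summation. The corresponding double sum for existence need not converge absolutely, even for groups with all moments equal to $1$ \cite[Example 4.5]{SW}. We follow Sawin and Wood in performing the exchange in stages, with positivity linking each stage to the next. Their stages are the semisimple layers of a level, whose construction depends on the modular law.

Our stages reveal one count $N_E$ at a time, an idea close to the treatment of one simple factor at a time in \cite{Saw}. The proposed masses of the pieces of a cell are then the Taylor coefficients of a function that is holomorphic along $[0,1)$. If they are nonnegative, Pringsheim's theorem forces them to have the correct sum. No lattice theory enters this argument.

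To check tameness, we express the polynomials of Definition~\ref{D:tame} as sums over generating sets of an interval. In the semimodular case we estimate these sums by the activity expansion of Tutte and Crapo \cite{Cra} (see \cite{BlS} for general lattices), together with a monotonicity argument familiar for graphs \cite{SS}.

\subsection{Organization of the paper}

Section~\ref{S:prelim} describes $\Prf$ and proves a compactness lemma. Section~\ref{S:calc} proves the criteria for tameness. Section~\ref{S:main} proves Theorems~\ref{T:algebras}, \ref{T:main}, \ref{T:criteria} and \ref{T:any}. Section~\ref{S:finite} treats measures on finite objects, and Section~\ref{S:examples} contains the examples and counterexamples.

\subsection{Further notation and conventions}

We write $\N=\{0,1,\dots\}$ and $0^0=1$, and we discard all morphisms of $C$ that are not epimorphisms. A sum over $K\le G$ runs over quotients of $G$. We write $\mu_B(K,G)$, $w_B(K,G)$ and $A_B(K,G)$ for the values on $G\to K$. Summing over the $K\le G$ isomorphic to $F$ is the same as summing over $\Epi(G,F)$ and dividing by $|\Aut(F)|$.

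A proper quotient of $G$ has fewer quotients than $G$. Hence ``is a quotient of'' is a partial order on $I$, and we may fix an enumeration $I=\{E_0=\one,E_1,E_2,\dots\}$ in which every $B_i=\{E_0,\dots,E_i\}$ is a base. We write as though $I$ were infinite. If it is finite, all series are finite and the same arguments apply with the list ending.

\section{Preliminaries on finitary categories}\label{S:prelim}

In Sections~\ref{S:prelim}--\ref{S:main}, the category $C$ is finitary. For a function $\phi$ on $I$ or on $\Prf$, let
\[
\widehat\phi(G)=\sum_{K\le G}\mu(K,G)\phi(K).
\]
By M\"obius inversion \cite{Rota}, $\widehat\phi$ is the unique function on $I$ satisfying
\begin{equation}\label{E:inv}
\phi(X)=\sum_{G\le X}\widehat\phi(G)=\sum_{G\in I}\widehat\phi(G)N_G(X)\qquad\text{for all }X\in I.
\end{equation}
In particular the $N_G$ are linearly independent. We extend $L$ by putting $L(\phi)=\sum_G\widehat\phi(G)m_G$ whenever this converges absolutely. Thus $L(N_H)=m_H$ and $L(1_U)=v_U$.

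A \emph{small pro-object} is a cofiltered diagram $Y=(Y_\alpha)$ of epimorphisms for which every set $\Epi(Y,G)=\varinjlim\Epi(Y_\alpha,G)$ is finite. The transition maps in this limit are injective, so the counts $N_G(Y_\alpha)$ stabilize and $Y$ defines a point of $\Prf$. The second half of the next lemma is a version of Lov\'asz's counting argument \cite{Lov}; compare \cite{Reg}.

\begin{lemma}\label{L:tower}
For each $X\in\Prf$ there is a tower $X_0\leftarrow X_1\leftarrow\cdots$ of objects such that $N_G(X_i)$ increases to $N_G(X)$ for every $G$. Every small pro-object defining $X$ is isomorphic to this tower.
\end{lemma}

\begin{proof}
Let $B$ be a base. Choose $Y_j\in I$ converging to $X$, all in the $B$-cell of $X$. By repeated use of Definition~\ref{D:finitary}(3), the quotients of $Y_j$ that lie in $B$ have an upper bound whose class belongs to a finite set independent of $j$. Along a subsequence this class is a fixed object $X_B$. Then $N_G(X_B)\le N_G(X)$ for all $G$, with equality for $G\in B$.

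Let $X_0=\one$, and let $X_{i+1}=X_B$ for a base $B$ containing $B_{i+1}$ and $X_i$. Then $N_{X_i}(X_{i+1})=N_{X_i}(X)\ge N_{X_i}(X_i)=1$, so there is an epimorphism $X_{i+1}\to X_i$. This gives the tower.

If $Y$ also defines $X$, the sets $\Epi(Y,X_i)$ are finite and nonempty, so their inverse limit is nonempty. An element of it is a morphism from $Y$ to the tower. The induced maps $\varinjlim\Epi(X_i,G)\to\Epi(Y,G)$ are injective, hence bijective by counting. So the morphism is an isomorphism.
\end{proof}

\begin{lemma}\label{L:compact}
Suppose the moments of measures $\nu^t$ on $\Prf$ converge to a tuple $M$ of real numbers. Then every subsequence has a further subsequence converging weakly to a measure with moments $M$.
\end{lemma}

\begin{proof}
Since $N_\one=1$, the total masses converge, and we may assume they are all finite. For each $G$, Markov's inequality for large $t$ shows that the images of the $\nu^t$ under $N_G$ form a tight family on $\N$. Given $\epsilon>0$, choose $c_i$ with $\nu^t(N_{E_i}>c_i)<2^{-i-1}\epsilon$ for all $t$. The subset of $\Prf$ on which $N_{E_i}\le c_i$ for all $i$ is compact, and its complement has measure at most $\epsilon$. Prokhorov's theorem now gives a subsequence converging weakly to some $\nu$.

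Take $\Sigma$ as in Definition~\ref{D:finitary}(3) with $F=H=G$. Counting pairs of quotients gives
\[
N_G^2\le\sum_{K\in\Sigma}N_G(K)^2\,N_K
\]
on $I$, and hence on $\Prf$ by continuity. So $\limsup_t\int N_G^2\,d\nu^t<\infty$. By uniform integrability, $\int N_G\,d\nu=m_G$.
\end{proof}

\begin{lemma}\label{L:UBF}
Suppose quotients form lattices. The sets $U_{B,F}$ with $F^B=F$ are open and closed, and each $B$-cell is a disjoint union of finitely many of them.
\end{lemma}

\begin{proof}
For $X\in I$ and $F^B=F$, we have $X^B\simeq F$ if and only if $N_F(X)\ge1$ and $N_E(X)=N_E(F)$ for all $E\in B$. The same holds for $X\in\Prf$, where $X^B$ is the eventual value of $X_i^B$ along the tower of Lemma~\ref{L:tower}. This condition is open and closed. On a given $B$-cell, $X^B$ is a join of quotients whose classes form a fixed finite list, so there are finitely many possibilities for it.
\end{proof}

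For algebras, small pro-objects are the inverse limits described before Theorem~\ref{T:algebras}. So Lemmas~\ref{L:tower} and \ref{L:UBF} show that our two definitions of the space $\Prf$ agree.

\section{Calculation of the M\"obius sums}\label{S:calc}

In this section we assume that quotients form lattices. Let $A$ be a set of quotients of some object, and let $x=(x_a)_{a\in A}$ be complex numbers. For quotients $K\le G$ of the same object, put
\[
P_A(K,G;x)=\sum_{\substack{S\subset A\\ K\vee\bigvee S=G}}\ \prod_{a\in S}(x_a-1).
\]
Only the elements $a\le G$ matter here. Expanding a product and sorting subsets by their join gives, for $K\le X$,
\begin{equation}\label{E:Psum}
\sum_{G\in[K,X]}P_A(K,G;x)=\prod_{a\in A,\ a\le X}x_a .
\end{equation}

\begin{lemma}\label{L:P}
Let $A$ be a set of quotients of $G$, none of them $\le K$, and let $\Lambda=\{K\vee\bigvee S\mid S\subset A\}$.
\begin{enumerate}
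\item If $G\notin\Lambda$ then $P_A(K,G;x)=0$. If $G\in\Lambda$ then $P_A(K,G;0)=\mu_\Lambda(K,G)$.
\item If $A=A_B(K,G)$ and all $|x_a|\le1$, then $|P_A(K,G;x)|\le w_B(K,G)$.
\item If $A$ contains every cover of $K$, then $P_A(K,G;0)=\mu(K,G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By definition $P_A(K,\cdot\,;x)$ vanishes outside $\Lambda$. If $G\in\Lambda$, inverting \eqref{E:Psum} in $\Lambda$ gives
\[
P_A(K,G;x)=\sum_{J\in\Lambda}\mu_\Lambda(J,G)\prod_{a\in A,\ a\le J}x_a .
\]
This proves (1) and (2). In (3), the right side of \eqref{E:Psum} at $x=0$ is $1$ if $X=K$ and $0$ otherwise. This is the recursion defining $\mu$.
\end{proof}

We now express the polynomials in Definition~\ref{D:tame} in these terms.

\begin{lemma}\label{L:reduce}
Let $B,E,U,H$ be as in Definition~\ref{D:tame}, and put $B'=B\cup\{E\}$ and $\phi_z=1_U N_H z^{N_E}$. Set $x_a=z$ if $a\simeq E$, and $x_a=0$ otherwise. There is a finitely supported function $\gamma\colon I\to\N$ such that
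\[
\widehat{\phi_z}(G)=\sum_{K\le G}\gamma(K)\,z^{N_E(K)}\,P_{A_{B'}(K,G)}(K,G;x)\qquad\text{for all }G\text{ and }z.
\]
\end{lemma}

\begin{proof}
For $K\in U$, let $\gamma(K)$ be the number of $Q\le K$ with $Q\simeq H$ and $Q\vee K^B=K$. Put $\gamma(K)=0$ for $K\notin U$. There are finitely many possibilities for $K^B$ on $U$, and hence finitely many for $Q\vee K^B$. So $\gamma$ has finite support.

Let $X\in I$. If $X^B\le K\le X$, then $K^B=X^B$, and $K\in U$ if and only if $X\in U$. Sorting the quotients $Q\simeq H$ of $X$ by the value of $K=Q\vee X^B$ therefore gives
\[
1_U(X)N_H(X)=\sum_{X^B\le K\le X}\gamma(K).
\]

Now let $K\le X$ be arbitrary. If $X^B\not\le K$, then $A_{B'}(K,X)$ has an element lying in $B$. If $X^B\le K$, then $A_{B'}(K,X)$ consists of all quotients isomorphic to $E$ that are not $\le K$, because every proper quotient of $E$ lies in $B$. So $\prod_{a\in A_{B'}(K,X)}x_a$ is $0$ in the first case and $z^{N_E(X)-N_E(K)}$ in the second. Hence
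\[
\phi_z(X)=\sum_{K\le X}\gamma(K)\,z^{N_E(K)}\prod_{a\in A_{B'}(K,X)}x_a .
\]
For $K\le G\le X$ we have $A_{B'}(K,G)=\{a\in A_{B'}(K,X)\mid a\le G\}$. Expand the product by \eqref{E:Psum}, and use the uniqueness in \eqref{E:inv}.
\end{proof}

\begin{lemma}\label{L:semimod}
Suppose the lattice of quotients of $G$ is semimodular, and let $r$ be the length of $[K,G]$. Let $A$ be a set of quotients of $G$ such that $K\vee a$ covers $K$ for each $a\in A$.
\begin{enumerate}
\item If $c\ge1$ and $|1-x_a|\le c(1-|x_a|)$ for all $a$, then $|P_A(K,G;x)|\le c^r|P_A(K,G;0)|$.
\item We have $|P_A(K,G;0)|\le|\mu(K,G)|$.
\end{enumerate}
The hypothesis on $A$ holds for $A=A_B(K,G)$.
\end{lemma}

\begin{proof}
For the moment we also allow elements $a\le K$ in $A$. By semimodularity, $J\vee a$ equals or covers $J$ whenever $J\ge K$ and $a\in A$.

Fix a total order $\prec$ on $A$. For $S\subset A$ and $a\in A$, let $K_{S,a}=K\vee\bigvee\{b\in S\mid b\prec a\}$, and let $T(S)=\{a\in S\mid a\not\le K_{S,a}\}$. By induction along $\prec$ we have $K_{S,a}=K_{T(S),a}$ for all $a$, and $S$ and $T(S)$ have the same join with $K$. For a set $T$ of the form $T(S)$, put $e(T)=\{a\in A\mid a\le K_{T,a}\}$. This is disjoint from $T$, and the sets $S$ with $T(S)=T$ are exactly those with $T\subset S\subset T\cup e(T)$. Summing over them gives
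\[
P_A(K,G;x)=\sum_T\ \prod_{a\in T}(x_a-1)\prod_{a\in e(T)}x_a ,
\]
where $T$ runs over the sets with $T(T)=T$ and $K\vee\bigvee T=G$.

Adjoining the elements of such a $T$ in order produces a maximal chain of $[K,G]$, so $|T|=r$. Consequently $(-1)^rP_A(K,G;\cdot)$ is nonnegative on the cube $[0,1]^A$. Moreover, for $x$ as in (1),
\[
|P_A(K,G;x)|\le c^r(-1)^rP_A\bigl(K,G;(|x_a|)_a\bigr).
\]

Now assume, as in the statement, that no element of $A$ is $\le K$. From the definition,
\[
\frac{\partial}{\partial x_a}P_A(K,G;x)=P_{A\setminus\{a\}}(K\vee a,G;x).
\]
The interval $[K\vee a,G]$ has length $r-1$, so on the cube the right side is zero or has sign $(-1)^{r-1}$. Thus $(-1)^rP_A(K,G;\cdot)$ is nonincreasing in each variable there, and is largest at $0$. This proves (1).

For (2), let $A'$ be the union of $A$ and the set of covers of $K$. Then $P_A(K,G;0)$ is the value of $P_{A'}(K,G;\cdot)$ at the point that is $0$ on $A$ and $1$ elsewhere. Apply (1) to $A'$ with $c=1$, and then Lemma~\ref{L:P}(3).

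Finally, if $a\in A_B(K,G)$, every proper quotient of $a$ is $\le K$. So $a$ covers $a\wedge K$, and hence $K\vee a$ covers $K$.
\end{proof}

\begin{lemma}\label{L:modular}
If the lattice of quotients of $G$ is modular, then $w_B(\pi)\le|\mu(\pi)|Z(\pi)^3$ for every $\pi\colon G\to F$.
\end{lemma}

\begin{proof}
We may assume $G\in\Lambda$. Then $G$ is a join of covers of $F$, or equals $F$, so $[F,G]$ is complemented \cite[Lemma 2.3]{SW}. For $J\in\Lambda$, let $A_J=\{a\in A_B(\pi)\mid a\not\le J\}$. The joins of $J$ with subsets of $A_J$ form the interval from $J$ to $G$ in $\Lambda$. Hence Lemmas~\ref{L:P}(1) and \ref{L:semimod}(2) give
\[
|\mu_\Lambda(J,G)|=|P_{A_J}(J,G;0)|\le|\mu(J,G)|.
\]
For complemented modular intervals, $\sum_{J\in[F,G]}|\mu(J,G)|\le|\mu(F,G)|Z(\pi)^3$ by \cite[Lemma 3.12(1)]{SW}.
\end{proof}

\begin{proposition}\label{P:tame}
In each case of Theorem~\ref{T:criteria}, the tuple $M$ is tame and the series $v_{B,F}$ converge absolutely.
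\end{proposition}

\begin{proof}
We use the notation of Lemma~\ref{L:reduce}. In case (1), let $\Omega$ be the open unit disc. By Lemma~\ref{L:P}(2),
\[
\sup_{z\in\Omega}|\widehat{\phi_z}(G)|\le\sum_{K\le G}\gamma(K)\,w_{B'}(K,G).
\]
Since $\gamma$ has finite support, this is summable against $|m_G|$ by \eqref{E:weight}.

In case (2), choose $c>1$ that works for $B'$ and every $F$ in the support of $\gamma$. The open set $\Omega=\{z: |1-z|<c(1-|z|)\}$ contains $[0,1)$. By Lemmas~\ref{L:semimod}(1) and \ref{L:P}(1),
\[
\sup_{z\in\Omega}|\widehat{\phi_z}(G)|\le\sum_{K\le G}\gamma(K)\,c^{\dim(G\to K)}\,|\mu_{B'}(K,G)|,
\]
which is again summable.

In case (3), any $G$ contributing to \eqref{E:weight} lies in the level generated by $B$ and $F$. So Lemma~\ref{L:modular} reduces this case to (1). Absolute convergence of $v_{B,F}$ is immediate in all three cases, as $|\mu_B|\le w_B$.
\end{proof}

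\section{Proof of the main theorem}\label{S:main}

\subsection{Proof of (Uniqueness) and (Robustness)}

\begin{lemma}\label{L:integral}
Let $\nu$ have moments $M$. If $\phi$ is a continuous function on $\Prf$ and the series $L(\phi)$ converges absolutely, then $\int\phi\,d\nu=L(\phi)$.
\end{lemma}

\begin{proof}
The function $\sum_G|\widehat\phi(G)|N_G$ is integrable, so it is finite at almost every $X$. For such an $X$, apply \eqref{E:inv} to the objects $X_i$ of Lemma~\ref{L:tower} and let $i\to\infty$. Continuity and dominated convergence give $\phi(X)=\sum_G\widehat\phi(G)N_G(X)$. Now integrate term by term.
\end{proof}

Suppose the series \eqref{E:vU} converge absolutely. By Lemma~\ref{L:integral}, any measure with moments $M$ satisfies $\nu(U)=v_U$. The $B_i$-cells for all $i$, together with the empty set, are closed under intersection and generate the Borel $\sigma$-algebra. So these values determine $\nu$, which proves (Uniqueness) in Theorem~\ref{T:main}. Combined with Lemma~\ref{L:compact}, it proves (Robustness).

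If $M$ is tame, letting $z\to1$ in each term of Definition~\ref{D:tame} shows that $L(1_UN_H)$ converges absolutely for every cell $U$ and every $H$. Taking $H=\one$, we see that the previous paragraph applies to tame tuples. This also gives the ``only if'' part of (Existence).

\subsection{Proof of (Existence)}

We use Pringsheim's theorem \cite[Theorem IV.6]{FS}: a power series with nonnegative coefficients and radius of convergence $R\in(0,\infty)$ has no analytic continuation to a neighborhood of the point $R$.

\begin{lemma}\label{L:step}
Let $M$ be tame, let $U$ be a $B_i$-cell, and let $H\in I$. Put $U_n=\{X\in U\mid N_{E_{i+1}}(X)=n\}$. If $L(1_{U_n}N_H)\ge0$ for every $n$, then
\[
L(1_UN_H)=\sum_{n\ge0}L(1_{U_n}N_H).
\]
\end{lemma}

\begin{proof}
Let $\phi_z=1_UN_Hz^{N_{E_{i+1}}}$ and $f(z)=\sum_Gm_G\widehat{\phi_z}(G)$. This is a series of polynomials that converges uniformly on the set $\Omega$ of Definition~\ref{D:tame}, and hence on its closure. So $f$ is holomorphic on $\Omega$ and continuous on $[0,1]$, with $f(1)=L(1_UN_H)$. Its Taylor coefficients at $0$ may be computed term by term, and are the numbers $a_n=L(1_{U_n}N_H)\ge0$.

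Let $R>0$ be the radius of convergence of $\sum a_nz^n$. By the identity theorem, this series equals $f$ on $[0,\min(R,1))$. If $R<1$, then $f$ continues it to a disc about $R$, contrary to Pringsheim's theorem. So the series equals $f$ on $[0,1)$. Letting $z\uparrow1$ and using monotone convergence gives $\sum a_n=f(1)$.
\end{proof}

The following completes the proof of Theorem~\ref{T:main}.

\begin{proposition}\label{P:exist}
If $M$ is tame and $v_U\ge0$ for every $i$ and every $B_i$-cell $U$, then there is a measure on $\Prf$ with moments $M$.
\end{proposition}

\begin{proof}
To a cylinder $W\subset\N^I$ obtained by prescribing the coordinates in some $B_i$, assign the mass $L(1_{W\cap\Prf})\ge0$. These masses are consistent by Lemma~\ref{L:step} with $H=\one$. Kolmogorov's extension theorem gives a finite measure $\nu$ on $\N^I$ with these values. The complement of the closed set $\Prf$ is a countable union of such cylinders missing $\Prf$, each of mass $0$. So $\nu$ is a measure on $\Prf$, with $\nu(U)=v_U$ for all $B_i$-cells.

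Fix $H=E_k$. We claim that, for $0\le i\le k$ and every $B_i$-cell $U$,
\[
L(1_UN_H)=\int_UN_H\,d\nu .
\]
For $i=k$ this holds because $N_H$ is constant on $U$. If it holds for $i+1$, then the numbers $L(1_{U_n}N_H)=\int_{U_n}N_H\,d\nu$ are nonnegative, and Lemma~\ref{L:step} gives the claim for $i$. For $i=0$ we have $U=\Prf$, and the claim reads $m_H=\int N_H\,d\nu$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:criteria} and \ref{T:algebras}]
By Proposition~\ref{P:tame}, Theorem~\ref{T:main} applies. Let $F^B=F$. By \eqref{E:Psum} at $x=0$ and Lemma~\ref{L:P}(1), the sum $\sum_{G\in[K,X]}\mu_B(K,G)$ is $1$ if $X^B\le K$ and $0$ otherwise. When $K\simeq F$ we have $K=K^B\le X^B$, so this condition means $K=X^B$. Summing over such $K$ and using \eqref{E:inv}, we obtain
\[
\widehat{1_{U_{B,F}}}(G)=\sum_{K\le G,\ K\simeq F}\mu_B(K,G).
\]
Thus $v_{B,F}=L(1_{U_{B,F}})$, and Lemma~\ref{L:integral} gives $\nu(U_{B,F})=v_{B,F}$ whenever $\nu$ exists. Conversely, by Lemma~\ref{L:UBF} each $v_U$ is a finite sum of numbers $v_{B,F}$. If these are nonnegative, then $\nu$ exists. This proves Theorem~\ref{T:criteria}.

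The nonempty finite algebras in a variety with finitely many operations, with surjective homomorphisms, form a finitary category in which $\one$ is the one-element algebra. So Theorem~\ref{T:algebras} is a special case.
\end{proof}

\subsection{Moments of arbitrary growth}

\begin{proof}[Proof of Theorem~\ref{T:any}]
An inequality $p\ge1_U$ on $I$ extends to $\Prf$ by continuity. So any measure with moments $M$ satisfies $0\le\nu(U)\le u_U$. If some $p\in\cA$ is nonnegative with $L(p)<0$, then the functions $1+\lambda p$ with $\lambda>0$ show that $u_U=-\infty$. It therefore suffices, for (Existence) and the first assertion of (Uniqueness), to assume that $L$ is nonnegative on nonnegative elements of $\cA$ and to construct, for a given cell $U$, a measure with moments $M$ and $\nu(U)=u_U$.

Under this assumption $0\le u_U\le m_\one$. We claim that if $p\in\cA$ and $\lambda\in\mathbb R$ satisfy $p+\lambda1_U\ge0$ on $I$, then $L(p)+\lambda u_U\ge0$. For $\lambda<0$, this is the definition of $u_U$ applied to $p/|\lambda|$. For $\lambda\ge0$, every $q\in\cA$ with $q\ge1_U$ has $p+\lambda q\ge0$; apply $L$ and take the infimum over $q$.

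By the claim and the separation theorem in finite dimensions, the vector $((m_G)_{G\in B_t},u_U)$ lies in the closed convex cone generated by the vectors $((N_G(X))_{G\in B_t},1_U(X))$ for $X\in I$. So there is a finitely supported measure $\nu^t$ with
\[
|\nu^t(U)-u_U|<1/t\qquad\text{and}\qquad\Bigl|\int N_G\,d\nu^t-m_G\Bigr|<1/t\quad\text{for }G\in B_t .
\]
Lemma~\ref{L:compact} gives a subsequential limit $\nu$ with moments $M$. Since $U$ is open and closed, $\nu(U)=u_U$.

If the measure is unique, then $u_U=\nu(U)$ for all cells, and these numbers sum to $m_\one$ over the $B$-cells. Conversely, if the sums equal $m_\one$, the inequalities $\nu(U)\le u_U$ must all be equalities, and this determines $\nu$. Finally, (Robustness) follows from Lemma~\ref{L:compact}.
\end{proof}

\section{The measure on finite objects}\label{S:finite}

\begin{proof}[Proof of Theorem~\ref{T:discrete}]
Suppose $\Prf$ is discrete. Then $\Prf=I$ by density, and for each $F$ the $B_i$-cell of $F$ is $\{F\}$ once $i$ is large. Since $v_{\{F\}}=v_F$, everything follows from Theorem~\ref{T:main} except the ``if'' part of (Existence).

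Assume $v_F\ge0$ for all $F$, and suppose some $B_i$-cell $U$ has $v_U<0$. By Lemma~\ref{L:step} with $H=\one$, it contains a $B_{i+1}$-cell with negative value. Continuing, we obtain nested cells with negative values. They prescribe all the coordinates of a point $F$, which lies in $\Prf$ because $\Prf$ is closed. So they are eventually equal to $\{F\}$, a contradiction. Hence Proposition~\ref{P:exist} applies.

For the converse, let $X\in\Prf$ be a point that is not isolated, and let $M_G=|\Epi(X,G)|$. Given $B$ and $F$, choose a base $B^+$ containing both. Any $G$ contributing to \eqref{E:weight} is a quotient of $X$ with $G^{B^+}=G$, and hence a quotient of the finite object $X^{B^+}$. So the sum is finite and $M$ is tame.

Choose distinct $Y_t\in I$ converging to $X$. The moments of the point masses at $Y_t$ converge to $M$, so (Robustness) would force $v_F=0$ for all $F$. Then (Existence) and (Uniqueness) would say that the zero measure has moments $M$, which is false.
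\end{proof}

\begin{corollary}[{\cite[Theorem 1.6]{SW}}]\label{C:SW}
Let $\Lev$ be a level of a diamond category, and let $M$ be well-behaved at $\Lev$. Then the three conclusions of Theorem~\ref{T:discrete} hold with $\Lev$ in place of $I$.
\end{corollary}

\begin{proof}
Each object has a unique minimal quotient, and each moment and each sum $v_F$ involves only objects with the same minimal quotient. So we may fix a minimal object $\one$ and let $C$ consist of the members of $\Lev$ lying over it.

For each $F$ and $d$, only finitely many members of $\Lev$ have an epimorphism of dimension $d$ onto $F$ \cite[Lemma 2.8]{SW}. Hence $I$ is countable. In a modular lattice, $\dim(F\vee H\to F)\le\dim(H\to\one)$, so there are finitely many possibilities for $F\vee H$. Thus $C$ is finitary. The tuple $M$ is tame by Lemma~\ref{L:modular} and Proposition~\ref{P:tame}.

It remains to see that $\Prf$ is discrete. A small pro-object has a largest quotient in each level \cite[Corollary 2.13 and Lemma 5.6]{SW}. So the towers of Lemma~\ref{L:tower} stabilize, and $\Prf=I$. Given $F$, let $B$ be a base containing $F$ and the finitely many objects with an epimorphism of dimension $1$ onto $F$. An object in the $B$-cell of $F$ has $F$ as a quotient, and has none of those other objects as a quotient. Hence it is $F$.
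\end{proof}

\section{Examples and applications}\label{S:examples}

In simple cases tameness can be checked directly. Taking $\Omega$ to be the unit disc, it is enough that
\begin{equation}\label{E:direct}
\sum_G|m_G|\sum_F|\hat\mu(F,G)|\,N_H(F)<\infty\qquad\text{for every }H.
\end{equation}
Several of our categories are opposites of categories of embeddings, so that quotients are subobjects.

\subsection{Algebras}

\begin{example}
The simplest variety that is not Mal'cev has no operations. Its finite algebras are sets, which may also be viewed as left zero semigroups or trivial quandles. Index them by cardinality. Then $N_k(n)$ is the Stirling number $S(n,k)$ of the second kind, so $\Prf$ is discrete and $\hat\mu(j,n)$ is the Stirling number $s(n,j)$ of the first kind. The Lah identity $\sum_j|s(n,j)|S(j,k)=\frac{n!}{k!}\binom{n-1}{k-1}$ shows that \eqref{E:direct} holds if $M_n$ decays faster than every power of $n$. For example, when $0<\lambda<1$, the moments $M_n=\lambda^n$ belong to a unique measure, which gives mass $(\log(1+\lambda))^j/j!$ to the set of size $j\ge1$.
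\end{example}

We now show that, in general, no bound involving only the terms with $\mu(\pi)\ne0$ can give (Existence). Let $C$ be the opposite of the category of finite, possibly empty, meet-semilattices with injective homomorphisms. By semilattice duality, this is equivalent to the category of finite commutative idempotent monoids with surjections.

Let $\Red(G)$ be the set of elements of $G$ that are meets of two strictly larger elements. The remaining elements generate $G$, and any subset containing $\Red(G)$ is a subsemilattice. So the maximal proper subsemilattices are the sets $G\setminus\{y\}$ with $y\notin\Red(G)$. By Hall's theorem \cite{Rota}, $\mu(K,G)=0$ unless $K$ is an intersection of these. Therefore
\begin{equation}\label{E:semimu}
\mu(K,G)=\begin{cases}(-1)^{|G|-|K|}&\text{if }K\supset\Red(G),\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Every object is a join of one-element objects, and a covering relation adds one element. Thus $C$ is a single level and satisfies all the axioms of a diamond category \cite[Definition 1.3]{SW} except modularity. It is finitary, and $\Prf$ is discrete because $|X|$ is one of the counts $N_G(X)$.

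\begin{proposition}\label{P:semilattice}
In this category there is a nonzero tuple $M$ of nonnegative numbers such that, for every $F$, only finitely many $\pi\colon G\to F$ have $\mu(\pi)M_G\ne0$, and $v_F=0$. No measure has moments $M$.
\end{proposition}

\begin{proof}
For each $F$ there are nonempty $G^+(F)$ and $G^-(F)$ with $\Red(G^\pm(F))=F$ and $(-1)^{|G^\pm(F)|-|F|}=\pm1$. If $F$ is empty, take the chains with two elements and one element. Otherwise, attach at least two new maximal elements directly above each element of $F$, choosing their total number to have the required parity.

List the objects as $F_0=\emptyset,F_1,F_2,\dots$ in order of nondecreasing size. By \eqref{E:semimu},
\[
\hat\mu(F_j,G^\pm(F_j))=\pm1,
\]
while $\mu(K,G^\pm(F_j))=0$ whenever $K\simeq F_i$ with $i<j$.

Start with $m_\emptyset=1$ and all other $m_G$ equal to $0$. At step $j=0,1,2,\dots$, give one of $m_{G^+(F_j)}$ and $m_{G^-(F_j)}$ the nonnegative value that makes $v_{F_j}$ vanish. Later steps add no nonzero terms to $v_{F_j}$, so the resulting tuple has the stated properties. By Lemma~\ref{L:integral}, a measure with these moments would be zero, although its total mass would be $m_\emptyset=1$.
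\end{proof}

\subsection{Rooted graphs}\label{SS:graphs}

Let $C$ be the opposite of the category of finite connected simple rooted graphs with root-preserving injective homomorphisms. The quotients of $G$ are its connected subgraphs containing the root. Joins are unions, and a covering relation adds one edge. So $C$ is finitary with semimodular lattices. They are not modular: the two paths of length $2$ from the root of a triangle have a join with three edges and a meet with none.

Small pro-objects are connected, locally finite rooted graphs. Let $B$ consist of the paths of length at most $r$, rooted at an end. Then $X^B$ is formed by the root and the edges with an endpoint at distance less than $r$ from it. It follows that $\Prf$ carries the Benjamini--Schramm topology \cite{BS}. The $G$-moment is the expected number of rooted embeddings of $G$.

Joining the root of any graph to all its other vertices produces a union of paths of length at most $2$ from the root. So the path of length $2$ generates all of $C$ as a level. Since $\Prf$ is not discrete, Theorem~\ref{T:discrete} shows that levels are too large for the moment problem here.

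\begin{proposition}
If $|M_G|\le\lambda^{e(G)+1}$ for some $\lambda>0$, where $e(G)$ is the number of edges, then the conclusions of Theorem~\ref{T:algebras} hold for rooted graphs.
\end{proposition}

\begin{proof}
Let $B$ be any base and let $\pi\colon G\to F$. By Lemma~\ref{L:semimod}, each $F\vee a$ with $a\in A_B(\pi)$ is $F$ with one edge added. So $\Lambda$ is Boolean and $w_B(\pi)\le2^{e(G)-e(F)}$. Moreover $w_B(\pi)=0$ unless every edge of $G$ meets the vertex set $V$ of $F$.

Such an extension of $F$ is specified by a set of new edges inside $V$ and, for each nonempty $S\subset V$, the number $k_S$ of new vertices with neighborhood $S$. By the orbit-stabilizer theorem, it is counted in \eqref{E:weight} with weight $\prod_S1/k_S!$. So that sum is at most
\[
\lambda^{e(F)+1}(1+2\lambda)^{\binom{|V|}2}\prod_{\emptyset\ne S\subset V}\exp\bigl((2\lambda)^{|S|}\bigr)<\infty .\qedhere
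\]
\end{proof}

Theorem~\ref{T:any} lets us go well beyond exponential growth. The induction in the next proof is modeled on Petersen's theorem that determinate marginals give a determinate joint law \cite{Pet}. Write $\operatorname{inj}(G,\Gamma)$ and $\hom(G,\Gamma)$ for the numbers of injective and of arbitrary homomorphisms, and $|\Gamma|$ for the number of vertices.

\begin{corollary}\label{C:graphs}
Let $\Gamma_t$ be nonempty finite graphs such that $\operatorname{inj}(G,\Gamma_t)/|\Gamma_t|$ has a finite limit for every finite connected graph $G$. Let $d_k$ be the limit of the average $k$th power of the degree in $\Gamma_t$. If
\[
\sum_{k\ge1}d_k^{-1/(2k)}=\infty,
\]
then $\Gamma_t$ converges in the sense of Benjamini and Schramm.
\end{corollary}

\begin{proof}
The given ratios are the moments of the component of a uniformly random root of $\Gamma_t$. By Theorem~\ref{T:any}, it suffices to show that two measures $\nu,\nu'$ with the limiting moments are equal. We may assume all $d_k>0$, since otherwise the root is almost surely isolated under both.

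Sorting pairs of subgraphs by their union shows that $\cA$ is closed under multiplication. We prove by induction on $i$ that $\int_Up\,d\nu=\int_Up\,d\nu'$ for all $p\in\cA$ and all $B_i$-cells $U$. The case $i=0$ is the hypothesis. Assume it for $i$, put $E=E_{i+1}$, and fix $U$ and $H\in I$. The images of $1_UN_H\nu$ and $1_UN_H\nu'$ under $N_E$ are measures on $\N$ with the same classical moments
\[
s_k=\int_UN_HN_E^k\,d\nu .
\]
The case $i+1$ follows if these two measures are equal. By Carleman's criterion on $[0,\infty)$ \cite[Theorem 4.3]{Sch}, it is enough to show that $\sum s_k^{-1/(2k)}=\infty$.

The graph $E$ is obtained by adding one edge to some $D\in B_i$, and $N_D$ is constant on $U$. So on $U$ we have $N_E\le c\Delta$, where $c>0$ is a constant and $\Delta$ is the largest degree of a vertex on a rooted copy of $D$ (or $0$ if there is no copy). For a vertex $y$ of $D$, form $T_{y,k}$ by gluing $H$ and $D$ at their roots and attaching $k$ leaves at $y$. It has $k+b+1$ vertices, where $b=|H|+|D|-2$. For $k\ge1$, the function $N_H\Delta^k$ is at most the sum over $y$ of the number of rooted homomorphisms from $T_{y,k}$.

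Each of these homomorphism counts lies in $\cA$, as one sees by sorting homomorphisms by their image. So its integral is $\lim_t\hom(T_{y,k},\Gamma_t)/|\Gamma_t|$. Sidorenko's inequality \cite{Sid} states that $\hom(T,\Gamma)\le\sum_{v\in\Gamma}\deg(v)^{|T|-1}$ for connected $T$. Hence
\[
s_k\le c^k\,|D|\,d_{k+b}.
\]
Put $\delta_k=d_k^{-1/(2k)}$. Whenever $\delta_{k+b}\ge2^{-k}$, we have $d_{k+b}^{-1/(2k)}=\delta_{k+b}^{1+b/k}\ge2^{-b}\delta_{k+b}$. The remaining $\delta_{k+b}$ have a finite sum. Therefore $\sum s_k^{-1/(2k)}=\infty$.
\end{proof}

\subsection{Symplectic spaces}

Let $C$ be the opposite of the category of nondegenerate symplectic spaces over $\mathbb F_q$ with isometric embeddings, and let $V_n$ have dimension $2n$. Every subspace of dimension $d$ lies in a nondegenerate subspace of dimension at most $2d$, so $C$ is finitary. Its quotients do not form lattices. Indeed, in a symplectic basis of $V_3$, the planes $\langle e_1,f_1\rangle$ and $\langle e_1,f_1+e_2\rangle$ have distinct minimal upper bounds $\langle e_1,f_1,e_2,f_2\rangle$ and $\langle e_1,f_1,e_2,f_2+e_3\rangle$.

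Put $g_n=|\mathrm{Sp}_{2n}(\mathbb F_q)|$ and $g(z)=\sum_{n\ge0}z^n/g_n$. This is a nonconstant entire function of order $0$, so it has a zero. Let $\zeta$ be a zero of least modulus $\rho$, and write $1/g(z)=\sum c_iz^i$ for $|z|<\rho$.

\begin{proposition}
Suppose $M_{V_n}=O(\lambda^n)$ with $0<\lambda<\rho$. Then the conclusions of Theorem~\ref{T:discrete} hold, with $v_{V_j}=g_j^{-1}\sum_ic_iM_{V_{i+j}}$. Uniqueness can fail when $\lambda=\rho$.
\end{proposition}

\begin{proof}
By Witt's theorem, $N_{V_k}(V_n)=g_n/(g_kg_{n-k})$ for $k\le n$. So $\Prf$ is discrete, and \eqref{E:inv} gives $\hat\mu(V_j,V_n)=c_{n-j}g_n/g_j$. For $H=V_k$, the sum in \eqref{E:direct} is
\[
\frac1{g_k}\sum_{j\ge k}\frac1{g_{j-k}}\sum_{i\ge0}|c_i|\,|M_{V_{i+j}}|,
\]
which is finite when $\lambda<\rho$. On the other hand, the two distinct measures $\nu_\pm(\{V_n\})=(\rho^n\pm\operatorname{Re}\zeta^n)/g_n$ both have $V_k$-moment $\rho^kg(\rho)$, because $g(\zeta)=0$.
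\end{proof}

\subsection{Finite sets and finite subgroups}

We end with the two remaining counterexamples mentioned in the introduction.

\begin{example}
One cannot take $c=1$ in Theorem~\ref{T:criteria}(2). In the opposite of the category of finite sets with injections, let $m_n$ be the Taylor coefficients of $f(z)=\exp(-(1+z)^{-1/2})$. This function is smooth on the closed unit disc, and all its derivatives vanish at $-1$. So $m_n$ decays faster than every power of $n$, and the series in question converge for $c=1$. For every $j$,
\[
v_j=\sum_n(-1)^{n-j}\binom njm_n=\frac{f^{(j)}(-1)}{j!}=0 .
\]
Since $m_0\ne0$, Lemma~\ref{L:integral} shows that no measure has these moments.
\end{example}

\begin{example}
One cannot omit condition (3) of Definition~\ref{D:finitary}. The opposite of the category of finite groups with injections satisfies the other conditions. For an odd prime $p$, let $\nu^p$ give mass $1/p$ to the dihedral group of order $2p$, and mass $1-1/p$ to the trivial group. The expected number of subgroups of order $2$ is $1$, and any other fixed nontrivial group is eventually not a subgroup. So the moments converge to those of the point mass at $\mathbb Z/2\mathbb Z$, which are finitely supported and hence tame. But $\nu^p$ converges to the point mass at the trivial group.
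\end{example}

\end{document}
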